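\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Quasiconformal removability of H\"older graphs in space]{Exact H\"older exponent for quasiconformal removability of graphs in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The removability of H\"older graphs for quasiconformal maps has been studied since the 1980s, mostly in the plane. In higher dimensions there is no measurable Riemann mapping theorem, and the classical non-removable examples only reach exponents below $1/2$. We determine the exact exponent in every dimension $d\geq 3$: all graphs of H\"older-$\alpha$ functions of $d-1$ variables are quasiconformally removable in $\R^d$ if and only if $\alpha\geq d/(2d-1)$. The exceptional homeomorphisms are explicit. Their construction resembles the oscillation pattern with which Buczolich and Maga produce large level sets of generic H\"older functions.
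\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A compact set $E\subseteq\R^d$ is \emph{quasiconformally removable}, or simply \emph{removable}, if every homeomorphism of $\R^d$ which is quasiconformal on $\R^d\setminus E$ is quasiconformal on $\R^d$. Sets of $\sigma$-finite $(d-1)$-dimensional measure are removable \cite[Section~35]{Vaisala}. For larger sets the answer depends on their geometry: see \cite{JS} for sufficient conditions, \cite{Bishop,KW} for non-removable examples, and \cite{Younsi} for a survey of the planar theory. Graphs are a natural test case. Lipschitz graphs are removable, while continuous graphs need not be \cite{K84}, so one asks which H\"older exponents guarantee removability.

In the plane, Kaufman \cite{K86} found non-removable H\"older-$\alpha$ graphs for all $\alpha<1/2$, and Tecu \cite{Tecu} deduced from \cite{JS} that there are none for $\alpha>2/3$. The remaining range was left open in \cite{Tecu} and again by Doherty and Miller \cite{DM}. Recently Liu \cite{Liu} proved that the Brownian graph is not removable. That paper also treats planar H\"older graphs, including removability at the exponent $2/3$.

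For $d\geq3$ much less is known. Tecu's examples for $\alpha<1/2$ carry over by taking products, because the exceptional maps are uniformly locally bi-Lipschitz off the graph. For $\alpha>1/2$ a planar exceptional map must have unbounded derivative, and then its product with the identity is not quasiconformal off the graph. Nor is there a Beltrami equation with which an unbounded distortion could be corrected. We know of no earlier non-removable H\"older-$\alpha$ graph with $d\geq 3$ and $\alpha\geq 1/2$.

\subsection{The main result}

We solve the problem in all dimensions $d\geq 3$, endpoint included.

\begin{theorem}\label{thm:main}
Let $d\geq3$ and $0<\alpha\leq1$. The graph of every H\"older-$\alpha$ function $f:[0,1]^{d-1}\to\R$ is quasiconformally removable in $\R^d$ if and only if
\[
\alpha\geq\frac{d}{2d-1}.
\]
For each smaller $\alpha$, some H\"older-$\alpha$ graph contains a totally disconnected, non-removable compact set.
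\end{theorem}

For instance, the exact exponent in $\R^3$ is $3/5$. The substance of the theorem is the construction of the non-removable graphs. The proof is also valid for $d=2$, but we claim no novelty for the planar statement.

In terms of Baire category we obtain the following.

\begin{corollary}\label{cor:generic}
Let $d\geq3$ and $0<\alpha<d/(2d-1)$. In the space of $1$-H\"older-$\alpha$ functions on $[0,1]^{d-1}$ with the supremum metric, the functions with non-removable graph form a dense set of first category.
\end{corollary}

Our construction is related to an idea of Buczolich and Maga \cite{BM}. To enlarge the level sets of a function while hardly changing its values, they compose it with a self-affine function $\phi_{n,m}$. The generator of $\phi_{n,m}$ divides the range into $m$ layers and crosses each layer $n$ times \emph{before entering the next one}. Thus it multiplies crossings by $n$ and yet stays within $1/m$ of the identity. The H\"older exponent of $\phi_{n,m}$ is $\log m/\log(nm)$.

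Our timetable has a similar pattern. Here is an informal description. We regard one horizontal coordinate as time, and deform the hyperplanes of constant time by a displacement which is delivered in $m$ layers, with $n$ installments for each layer. Every installment is subdivided in the same way. The exponents above $1/2$ correspond to $m>n$, and then the installments grow, relative to their supports, by the factor $S=m/n$ in each generation. However, when the layers are completed one after another, the current layer separates the finished region from the untouched one. It is therefore stretched by the whole displacement, and one installment is a small perturbation of this stretch. We let the direction of the layers run cyclically through the coordinate axes, which keeps the stretches in all directions comparable. Finally, the hyperplanes must be pulled apart at the rate at which they are stretched. There is room for this if $n\geq S^{d-1}$, and in the case of equality $\log m/\log(nm)=d/(2d-1)$.

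Other ingredients have precedents too. A devil's staircase carried by a graph is the source of non-removability in \cite{Tecu} and \cite{DM}, following \cite{K84}. Carrying out a displacement by a thin travelling wave is the device of Michor and Mumford \cite{MM} for shortening paths of diffeomorphisms. Accumulating rank-one stretches in alternating directions is akin to Faraco's staircase laminates \cite{Faraco}.

\subsection{Organization of the paper}

Section \ref{sec:prelim} contains notation, background and our auxiliary functions. In Section \ref{sec:removable} we give a short removability criterion, which yields the positive half of Theorem \ref{thm:main}.

In Section \ref{sec:moves} we set up the timetable and prove the two main estimates. Lemma \ref{lem:distortion} controls the distortion within the hyperplanes, and Lemma \ref{lem:room} shows that there is room to pull them apart. Section \ref{sec:main} assembles the homeomorphism and proves Theorem \ref{thm:main} and Corollary \ref{cor:generic}. Two questions are posed in Section \ref{sec:concluding}.

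\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

A function is $c$-H\"older-$\alpha$ if $|f(x)-f(y)|\leq c|x-y|^\alpha$ on its domain, and H\"older-$\alpha$ if this holds for some $c$. A homeomorphism $G$ is quasiconformal on an open set $U\subseteq\R^d$ if $G\in W^{1,d}_{\rm loc}(U)$ and, for some constant $K$,
\[
\|DG\|^d\leq K|\det DG|\quad\text{almost everywhere in }U.
\]
Here $\|\cdot\|$ is the operator norm. Removability is invariant under similarities, and a compact set containing a non-removable set is non-removable. We write $|A|$ for the Lebesgue measure of $A$, and $b\otimes e$ for the linear map $v\mapsto\langle v,e\rangle b$.

Put $N=d-1$. The standard basis of $\R^N$ is $e_0,\dots,e_{N-1}$, and $e_k$ means $e_{k\bmod N}$ for every $k\geq0$. Let
\[
\mathbf e=N^{-1/2}(1,\dots,1)\in\R^N,
\]
and let $\pi$ be the orthogonal projection of $\R^N$ onto $\mathbf e^\perp$.

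The construction depends on a large integer $S$. We put
\begin{equation}\label{eq:parameters}
n=S^{N},\qquad m=S^{N+1}=nS,\qquad L=\lceil 2\log m\rceil,\qquad h_k=m^{-k}.
\end{equation}
\emph{The letter $C$ denotes positive constants depending only on $d$}, which may change from one occurrence to the next. In particular they do not depend on $S$ or on $k$. We always assume that $S$ is large enough in terms of $d$, so that, for example, $2\leq L\leq n\leq m-1$.

\subsection{Earlier results concerning removability of graphs}

The following planar results are not used in our proofs, but they explain the exponent. Let $1<p<\infty$. Tecu \cite{Tecu} proved that H\"older-$\alpha$ graphs are removable for continuous $W^{1,p}$ functions if $\alpha>p/(2p-1)$, and gave counterexamples for $\alpha<p/(2p-1)$. For $\alpha<1/2$ his exceptional function $u$ has bounded gradient off the graph, and $z\mapsto z+u(z)$ is an exceptional homeomorphism. By a theorem of Jones \cite[Theorem~6]{Tecu}, the gradient cannot be bounded when $\alpha>1/2$.

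Thus the exponent in Theorem \ref{thm:main} is the Sobolev exponent for $p=d$. The difficulty is to reach it with a homeomorphism whose singular values blow up near the graph, but remain comparable to each other.

\subsection{Various further tools}

We need McShane's extension theorem.

\begin{theorem}[\cite{McShane}]\label{thm:extension}
If $0<\alpha\leq1$, every real-valued $c$-H\"older-$\alpha$ function on a subset of $\R^N$ extends to a $c$-H\"older-$\alpha$ function on $\R^N$.
\end{theorem}

We also use three standard facts. A continuous $W^{1,1}_{\rm loc}$ function is locally absolutely continuous on almost every line of a given direction. A homeomorphism $G$ which is quasiconformal on $U$ satisfies $\int_A|\det DG|\leq|G(A)|$ for Borel sets $A\subseteq U$ (see \cite{Vaisala}). A proper local diffeomorphism of $\R^N$ into itself is a covering map, and hence a diffeomorphism.

\subsection{Auxiliary functions}

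Fix a smooth function $\psi:\R\to[0,1]$ which equals $1$ on $[-1/2,1/2]$ and vanishes outside $(-1,1)$. The profile of our travelling layer is
\[
\Theta(\tau)=c\int_{-\infty}^{\tau}\frac{\psi(\xi/L)}{\cosh\xi}\,d\xi,
\]
where $c\in[1/4,1]$ is chosen so that $\Theta(L)=1$. Thus $\Theta=0$ on $(-\infty,-L]$, $\Theta=1$ on $[L,\infty)$, and $0\leq\Theta'\leq1$. As $l$ runs through the integers, the increments $\Theta(\cdot+(l+1)/n)-\Theta(\cdot+l/n)$ advance by one unit in every $n$ steps. In this they resemble the consecutive monotone pieces of the generator of $\phi_{n,m}$. The exponential tails give the following estimate.

\begin{lemma}\label{lem:profile}
If $|\tau'-\tau|\leq1$, then $\Theta'(\tau')+|\Theta''(\tau')|\leq C(\Theta'(\tau)+1/m)$.
\end{lemma}

\begin{proof}
The left-hand side is at most $C/\cosh\tau'\leq C/\cosh\tau$. If $|\tau|\leq L/2$, then $1/\cosh\tau=\Theta'(\tau)/c$. Otherwise $1/\cosh\tau\leq2e^{-L/2}\leq2/m$.
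\end{proof}

A \emph{$k$-cube} is a set $Q=c_Q+[-h_k,h_k]^N$ with $c_Q\in h_k\Z^N$. Fix a smooth function $\omega\geq0$, supported in $[-1,1]^N$, whose integer translates add up to $1$. Put $\omega_Q(v)=\omega((v-c_Q)/h_k)$. If $\Omega$ is the sum of $\omega_Q$ over any family of $k$-cubes, then
\begin{equation}\label{eq:partition}
0\leq\Omega\leq1,\qquad|\nabla\Omega|\leq C/h_k.
\end{equation}

\section{Removability of well approximable graphs}\label{sec:removable}

The positive half of Theorem \ref{thm:main} is a statement about Sobolev functions, as it is in the plane \cite{Liu,Tecu}. It follows from an integration by parts.

\begin{lemma}\label{lem:removable}
Let $f:[0,1]^N\to\R$ be continuous. Assume that there are smooth functions $f_j:\R^N\to\R$ and positive numbers $\delta_j\to0$ such that $|f-f_j|\leq\delta_j$ on $[0,1]^N$ and
\[
\sup_j\delta_j^{1-1/d}\|\nabla f_j\|_\infty<\infty.
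\]
Then the graph $\Gamma$ of $f$ is removable.
\end{lemma}

\begin{proof}
Let $G$ be a homeomorphism of $\R^d$ which is quasiconformal off $\Gamma$. For every ball $B$ we have $\int_{B\setminus\Gamma}\|DG\|^d\leq K|G(B)|<\infty$. Since $|\Gamma|=0$, it suffices to show that the derivatives of $G$ taken off $\Gamma$ are its distributional derivatives on $\R^d$. So let $U$ be the product of a coordinate function of $G$ and a test function. We must prove that each partial derivative of $U$, taken off $\Gamma$, has integral zero. These derivatives belong to $L^d(\R^d)$.

Write points as $(x,y)\in\R^N\times\R$. For almost every $x$ the function $U(x,\cdot)$ is continuous, is locally absolutely continuous away from at most one point, and has integrable derivative. Hence it is absolutely continuous, and $\int\partial_yU=0$.

For a horizontal derivative $\partial_i$, put
\[
\zeta_j(x,y)=\psi\Big(\frac{y-f_j(x)}{4\delta_j}\Big),\qquad A_j=\supp\zeta_j\cap\supp U.
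\]
Then $|A_j|=O(\delta_j)$ and $\zeta_j=1$ near $\Gamma$, so $(1-\zeta_j)U$ has compact support in $\R^d\setminus\Gamma$. Using $\partial_i\zeta_j=-\partial_if_j\,\partial_y\zeta_j$, and then integrating by parts on vertical lines, we get
\[
\int(1-\zeta_j)\,\partial_iU=\int U\,\partial_i\zeta_j=\int\zeta_j\,\partial_if_j\,\partial_yU.
\]
The left-hand side tends to $\int\partial_iU$. The absolute value of the right-hand side is at most
\[
\|\nabla f_j\|_\infty\,|A_j|^{1-1/d}\,\|\partial_yU\|_{L^d(A_j)}.
\]
The product of the first two factors is bounded, and the third tends to zero.
\end{proof}

\section{Splitting a displacement into local moves}\label{sec:moves}

\subsection{Moves and rounds}

\begin{definition}
A \emph{move of generation $k$} is a triple $(Q,\chi,a)$, where $Q$ is a $k$-cube, $\chi\geq0$ is a smooth function on $\R^N$ supported in $Q$ and not identically zero, and $a\in\R^N$ satisfies $|a|\leq2$. Its \emph{support} is $\supp\chi$, and its \emph{displacement} is the vector field $\chi a$.
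\end{definition}

Given such a move, put
\[
\kappa=8N,\qquad b^+=e_k+a/\kappa,\qquad b^-=e_k,
\]
so that
\begin{equation}\label{eq:directions}
a=\kappa(b^+-b^-),\qquad|b^\pm-e_k|\leq\frac1{4N}.
\end{equation}
The two terms of $a$ will be delivered by two layers travelling in opposite directions. For a sign $\eps\in\{+,-\}$ and an integer $l$, let
\[
\tau_l^\eps(v)=\eps\,\frac{\langle v-c_Q,e_k\rangle}{h_{k+1}}+\frac ln,\qquad
\theta_l^\eps=\Theta\circ\tau_l^\eps,\qquad
\Delta_l^\eps=\theta_{l+1}^\eps-\theta_l^\eps\geq0.
\]
On $Q$ the first term of $\tau^\eps_l$ has absolute value at most $m$. Hence
\begin{equation}\label{eq:ends}
\theta^\eps_{-2mn}=0,\qquad\theta^\eps_{2mn-1}=\theta^\eps_{2mn}=1\qquad\text{on }Q.
\end{equation}
The \emph{children} of the move are the moves of generation $k+1$ of the form
\[
\big(P,\ \kappa\chi\Delta_l^\eps\omega_P,\ \eps b^\eps\big),\qquad\eps\in\{+,-\},\quad-2mn\leq l<2mn,
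\]
where $P$ runs over the $(k+1)$-cubes for which the middle entry is not identically zero. They are labelled by $(\eps,l,P)$, and their supports lie in $\supp\chi$. By \eqref{eq:directions} and \eqref{eq:ends}, their displacements add up to $\chi a$.

The direction $\mathbf e$ will be the vertical one. To end up on a graph, we only allow children to be performed simultaneously if they are not above each other.

\begin{lemma}\label{lem:colours}
There is a positive integer $c_0$, depending only on $d$, such that the children of a move with given $\eps$ and $l$ can be coloured by $1,\dots,c_0L$ in such a way that the cubes $P,P'$ of distinct children of the same colour satisfy $\dist(\pi P,\pi P')\geq h_{k+1}$.
\end{lemma}

\begin{proof}
The cubes in question meet the slab $\{|\tau_l^\eps|\leq L+1\}$. If two of them satisfy $\dist(\pi P,\pi P')<h_{k+1}$, then the integer vector $z=(c_P-c_{P'})/h_{k+1}$ has $|\langle z,e_k\rangle|\leq2L+4$ and $|\pi z|\leq C$. By the second inequality, the coordinates of $z$ differ from each other by at most $C$. So there are at most $CL$ such vectors, and a greedy colouring works.
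\end{proof}

Fix these colourings. A \emph{round} is a triple $(\eps,l,\text{colour})$. We order the rounds lexicographically, with $+$ preceding $-$. Their number is
\begin{equation}\label{eq:R}
R=8c_0Lmn.
\end{equation}
Each child belongs to one round. By \eqref{eq:ends}, no child belongs to the last round.

\subsection{The timetable}

Let $\lambda\geq3R$. Its value will be fixed in Section \ref{sec:main}, and the estimates of this section do not depend on it. The only \emph{interval of generation $0$} is $[0,1]$. An interval $I$ of generation $k$ has length $\lambda^{-k}$. It contains $R$ disjoint closed intervals of generation $k+1$, its \emph{children}, placed so that the rest of $I$ has $R+1$ components of equal length. These components are the \emph{gaps} of $I$, and their length is at least $\lambda^{-k-1}$. From left to right, the children of $I$ correspond to the $R$ rounds.

We attach a finite family $\mathcal M_I$ of moves to each interval $I$. The family $\mathcal M_{[0,1]}$ consists of a single move $([-1,1]^N,\chi_*,e_0)$, chosen so that
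\begin{equation}\label{eq:root}
\chi_*\leq1/n,\qquad|\nabla\chi_*|\leq1/n.
\end{equation}
If $I'$ is a child of $I$, then $\mathcal M_{I'}$ consists of those children of the moves in $\mathcal M_I$ which belong to the round of $I'$. By induction and Lemma \ref{lem:colours}, the moves in $\mathcal M_I$ have pairwise disjoint supports. Put
\[
\chi_I=\sum_{(Q,\chi,a)\in\mathcal M_I}\chi,\qquad u_I=\sum_{(Q,\chi,a)\in\mathcal M_I}\chi a.
\]
Then $u_I$ is the sum of $u_{I'}$ over the children $I'$ of $I$.

Next we define smooth maps $g_I:\R^N\to\R^N$ and smooth functions $\sigma_I\geq1$. The map $g_I$ is the state reached at the beginning of $I$, and $\sigma_I$ measures its stretch. Let $g_{[0,1]}=\Id$ and $\sigma_{[0,1]}=1$. If $I$ has generation $k$, and its child $I'$ corresponds to a round with first entries $\eps,l$, put
\begin{equation}\label{eq:defsigma}
g_{I'}=g_I+\sum_{I''<I'}u_{I''},\qquad
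\sigma_{I'}=\sigma_I+\sum_{(Q,\chi,a)\in\mathcal M_I}\frac{\kappa\chi}{h_{k+1}}\,\Theta'\circ\tau_l^\eps.
\end{equation}
The first sum runs over the children of $I$ to the left of $I'$. In the second, $\tau_l^\eps$ is the function belonging to the move in question. The first child of $I$ has $g_{I'}=g_I$, and the last one has $g_{I'}=g_I+u_I$.

Off $\supp\chi_I$ we have $g_{I'}=g_I$ and $\sigma_{I'}=\sigma_I$. In particular, every $g_I$ is the identity off $[-1,1]^N$. Near the support of a move $(Q,\chi,a)\in\mathcal M_I$ the first sum in \eqref{eq:defsigma} telescopes, and we have
\begin{equation}\label{eq:telescope}
\begin{split}
g_{I'}-g_I&=
\begin{cases}
\kappa\chi\,(\theta_l^++\Delta_l^+\Omega)\,b^+,&\text{if }\eps=+,\\
\kappa\chi\, b^+-\kappa\chi\,(\theta_l^-+\Delta_l^-\Omega)\,b^-,&\text{if }\eps=-,
\end{cases}\\
\chi_{I'}&=\kappa\chi\,\Delta_l^\eps\,\widetilde\Omega.
\end{split}
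\end{equation}
Here $\Omega$ is the sum of the functions $\omega_P$ of the earlier colours, and $\widetilde\Omega$ is the sum of those of the current colour.

\subsection{The two main estimates}

\begin{lemma}\label{lem:distortion}
Let $I$ be an interval of generation $k$, and let $I'$ be a child of $I$. Then $g_I$ is a diffeomorphism of $\R^N$, and the following hold at every point.
\begin{enumerate}[\rm(a)]
\item $\|Dg_I\|\leq2\sigma_I$ and $\|(Dg_I)^{-1}\|\leq\min\{2,\,CS^{N-1}/\sigma_I\}$.
\item $|\nabla\sigma_I|\leq C\sigma_I/h_k$.
\item $\sigma_I\leq\sigma_{I'}\leq CS\sigma_I$ and $|g_{I'}-g_I|\leq Ch_k\sigma_I/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $[0,1]=I_0\supset\dots\supset I_k=I\supset I_{k+1}=I'$ be the chain of intervals leading to $I'$. For $0\leq j\leq k$, consider the non-negative functions
\[
p_j=\frac{\chi_{I_j}}{h_j},\qquad q_j=|\nabla\chi_{I_j}|,\qquad s_j=\sigma_{I_{j+1}}-\sigma_{I_j},\qquad r_j=\frac{s_j+p_j}{n}.
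\]
Write $\sigma=\sigma_I=1+\sum_{j<k}s_j$. All the estimates below are made at one fixed point of $\R^N$.

\smallskip
\emph{Step 1: one generation.} We claim that there are vectors $b_j$ with $|b_j-e_j|\leq1/(4N)$ such that
\begin{gather}
s_j\leq Cmp_j,\qquad h_{j+1}|\nabla s_j|\leq C(q_j+nr_j),\label{eq:s}\\
p_{j+1}\leq Cr_j,\qquad q_{j+1}\leq C(q_j/n+r_j)\qquad(j<k),\label{eq:pq}\\
\|Dg_{I_{j+1}}-Dg_{I_j}-s_j\,b_j\otimes e_j\|\leq C(q_j+r_j).\label{eq:D}
\end{gather}
Off $\supp\chi_{I_j}$ all the left-hand sides vanish, and we take $b_j=e_j$. Otherwise the point lies in the support of exactly one move $(Q,\chi,a)\in\mathcal M_{I_j}$. Let $\eps,l$ be given by the round of $I_{j+1}$, and put $b_j=b^\eps$, $\tau=\tau_l^\eps$ and $\Delta=\Delta_l^\eps$. Near the point we have
\[
s_j=\frac{\kappa\chi}{h_{j+1}}\,\Theta'(\tau)=\kappa mp_j\,\Theta'(\tau).
\]
This gives the first part of \eqref{eq:s}. By Lemma \ref{lem:profile} it also gives the second:
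\[
h_{j+1}|\nabla s_j|\leq\kappa q_j+\kappa mp_j|\Theta''(\tau)|\leq C(q_j+s_j+p_j).
\]
The same lemma and the mean value theorem show that
\[
\Delta+h_{j+1}|\nabla\Delta|\leq\frac Cn\Big(\Theta'(\tau)+\frac1m\Big).
\]
In particular $\Delta\leq C/n$. Using \eqref{eq:partition}, we also get
\begin{equation}\label{eq:installment}
\frac{\chi\Delta}{h_{j+1}}+\chi|\nabla(\Delta\Omega)|+\chi|\nabla(\Delta\widetilde\Omega)|
\leq\frac{Cmp_j}{n}\Big(\Theta'(\tau)+\frac1m\Big)\leq Cr_j.
\end{equation}
Now \eqref{eq:pq} follows from the second formula of \eqref{eq:telescope}. For \eqref{eq:D}, differentiate the first formula. The terms containing $\nabla\chi$ have norm at most $Cq_j$. The term containing $\nabla(\Delta\Omega)$ has norm at most $Cr_j$ by \eqref{eq:installment}. For either sign, the remaining term is
\[
\eps\kappa\chi\,b^\eps\otimes\nabla\theta_l^\eps=s_j\,b_j\otimes e_j.
\]

\smallskip
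\emph{Step 2: the errors are small compared to the total stretch.} By \eqref{eq:root} and \eqref{eq:pq},
\[
\sum_{j\leq k}p_j\leq\frac1n+\frac Cn\Big(\sigma+\sum_{j\leq k}p_j\Big).
\]
As $n$ is large, $\sum_{j\leq k}p_j\leq C\sigma/n$, and therefore $\sum_{j<k}r_j\leq C\sigma/n$. Summing the second inequality of \eqref{eq:pq} in the same way, we arrive at
\begin{equation}\label{eq:errors}
\sum_{j\leq k}(p_j+q_j)+\sum_{j<k}r_j\leq\frac{C\sigma}{n}.
\end{equation}
Since $h_{j+1}\geq h_k$ for $j<k$, part (b) follows from \eqref{eq:s} and \eqref{eq:errors}. Moreover $s_k\leq Cmp_k\leq CS\sigma$, while \eqref{eq:telescope} gives $|g_{I'}-g_I|\leq Ch_kp_k\leq Ch_k\sigma/n$. This proves (c).

\smallskip
\emph{Step 3: the stretches in different directions are comparable.} For each residue $i$ modulo $N$, put
\[
\Sigma_i=1+\sum_{j<k,\ j\equiv i}s_j.
\]
By \eqref{eq:root}, \eqref{eq:s} and \eqref{eq:pq}, we have $s_0\leq CS$ and $s_{j+1}\leq CS(s_j+p_j)$ for $j<k$. Summing over a residue class and using \eqref{eq:errors}, we find
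\[
\Sigma_{i+1}+\frac\sigma n\leq CS\Big(\Sigma_i+\frac\sigma n\Big).
\]
Every residue is reached from $i$ in at most $N-1$ steps. As $n=S^N$, it follows that
\[
\sigma\leq\sum_{i'=0}^{N-1}\Sigma_{i'}\leq CS^{N-1}\Sigma_i+\frac{C\sigma}{S}.
\]
For large $S$ the last term can be absorbed, so
\begin{equation}\label{eq:balanced}
1\leq\Sigma_i\leq\sigma\leq CS^{N-1}\Sigma_i\qquad\text{for every }i.
\end{equation}

\smallskip
\emph{Step 4: the derivative.} By \eqref{eq:D}, \eqref{eq:errors} and \eqref{eq:balanced},
\[
\Big\|Dg_I-\Id-\sum_{j<k}s_j\,b_j\otimes e_j\Big\|\leq\frac{C\sigma}n\leq\frac CS\min_i\Sigma_i\leq\frac1{4N}\min_i\Sigma_i.
\]
The $i$th column of $\Id+\sum_{j<k}s_j\,b_j\otimes e_j$ is $e_i+\sum_{j<k,\,j\equiv i}s_jb_j$, which differs from $\Sigma_ie_i$ by at most $\Sigma_i/(4N)$. Hence
\[
Dg_I=(\Id+Y)\diag(\Sigma_0,\dots,\Sigma_{N-1}),
\]
where each column of $Y$ has length at most $1/(2N)$, so that $\|Y\|\leq1/2$. Together with \eqref{eq:balanced}, this proves (a). Thus $g_I$ is a local diffeomorphism. It equals the identity off a compact set, so it is a diffeomorphism.
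\end{proof}

By part (a), the distortion of $g_I$ is bounded independently of the generation. To obtain a quasiconformal map in $d$ dimensions, we must also stretch time by a factor comparable to $\sigma_I$. We express this factor in the coordinates of the target:
\[
\rho_I=\sigma_I\circ g_I^{-1}.
\]
It may grow by a factor of order $S$ from an interval to a child. The next lemma shows that its average over the children grows only by a constant factor.

\begin{lemma}\label{lem:room}
Let $I$ be an interval of generation $k$. Then $|\nabla\rho_I|\leq CS^{N-1}/h_k$, every child $I'$ of $I$ satisfies $C^{-1}\rho_I\leq\rho_{I'}\leq CS\rho_I$, and
\begin{equation}\label{eq:room}
\sum_{I'\text{ child of }I}\rho_{I'}\leq C_0R\,\rho_I,
\end{equation}
where $C_0\geq2$ depends only on $d$.
\end{lemma}

\begin{proof}
The gradient bound follows from parts (a) and (b) of Lemma \ref{lem:distortion} and the chain rule.

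Fix $w\in\R^N$, put $v=g_I^{-1}(w)$, and let $B$ be the ball of radius $h_k$ about $v$. By part (b), $\log\sigma_I$ is $(C/h_k)$-Lipschitz. Thus
\begin{equation}\label{eq:harnack}
C^{-1}\rho_I(w)\leq\sigma_I\leq C\rho_I(w)\qquad\text{on }B.
\end{equation}
Let $I'$ be a child of $I$, and put $v'=g_{I'}^{-1}(w)$. By part (c), the segment from $g_{I'}(v)$ to $w=g_I(v)$ has length at most $Ch_k\rho_I(w)/n$. Its preimage under $g_{I'}$ is a curve from $v$ to $v'$. Since $\sigma_{I'}\geq\sigma_I$, part (a) and \eqref{eq:harnack} give $\|(Dg_{I'})^{-1}\|\leq CS^{N-1}/\rho_I(w)$ on $B$. So every initial arc of this curve which lies in $B$ has length at most $CS^{N-1}h_k/n=Ch_k/S<h_k$. Therefore the curve does not leave $B$, and
\begin{equation}\label{eq:drift}
|v'-v|\leq Ch_k/S=Cn\,h_{k+1}.
\end{equation}
As $\rho_{I'}(w)=\sigma_{I'}(v')$, the two-sided bound on $\rho_{I'}$ follows from \eqref{eq:harnack} and part (c).

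Call $I'$ \emph{active} if $\sigma_{I'}(v')\neq\sigma_I(v')$. If $I'$ is not active, then $\rho_{I'}(w)\leq C\rho_I(w)$ by \eqref{eq:harnack}. Suppose that $I'$ is active, and that its round has first entries $\eps,l$. By \eqref{eq:defsigma}, some move in $\mathcal M_I$ has $v'$ in its cube $Q$ and satisfies $|\tau_l^\eps(v')|\leq L$. By \eqref{eq:drift},
\[
\Big|\eps\,\frac{\langle v-c_Q,e_k\rangle}{h_{k+1}}+\frac ln\Big|\leq L+Cn\leq Cn.
\]
The point $v$ does not depend on $I'$, and at most $C$ of the $k$-cubes meet $B$. So there are at most $Cn^2$ possible pairs $(\eps,l)$. By \eqref{eq:R}, the number of active children is at most $Cn^2L\leq CR/S$. Each of them contributes at most $CS\rho_I(w)$ to the sum, and \eqref{eq:room} follows.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $\alpha\geq d/(2d-1)$, and let $f$ be H\"older-$\alpha$. Extend $f$ by Theorem \ref{thm:extension}, and let $f_j$ be its mollification at scale $1/j$. For some $M>0$ we have $|f-f_j|\leq\delta_j:=Mj^{-\alpha}$ and $|\nabla f_j|\leq Mj^{1-\alpha}$. Our assumption means that $1-\alpha\leq\alpha(1-1/d)$. So the graph is removable by Lemma \ref{lem:removable}.

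Now let $\alpha<d/(2d-1)$. We use the construction of Section \ref{sec:moves} with
\[
\lambda=2C_0R=16\,c_0C_0\,L\,S^{2d-1}.
\]
Since $m=S^d$ and $L=O(\log S)$, the number $\beta=\log m/\log\lambda$ tends to $d/(2d-1)$ as $S\to\infty$. Fix $S$ so large that $\beta>\alpha$. By Lemma \ref{lem:distortion}(c), there is a constant $C_1$, depending only on $d$, such that
\begin{equation}\label{eq:growth}
\sigma_I,\ \rho_I\leq(C_1S)^k\qquad\text{for every interval $I$ of generation }k.
\end{equation}
We may assume that $C_1S\leq m/2$.

Write the points of $\R^d$ as $(v,t)\in\R^N\times\R$. With $I$ running over the intervals of generation $k$, put
\[
T=\bigcap_k\bigcup_II,\qquad E=\bigcap_k\bigcup_I\,(\supp\chi_I\times I).
\]
Then $T$ is a Cantor set of measure zero, and each of its points lies in the interior of an interval of every generation. The set $E$ is compact. It is totally disconnected, since in each generation the sets $\supp\chi\times I$ with $(Q,\chi,a)\in\mathcal M_I$ are compact and pairwise disjoint, and their diameters tend to zero with the generation. We show in five steps that $E$ lies on a H\"older graph and is not removable.

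\medskip
(1) \emph{The set $E$ lies on a H\"older-$\beta$ graph.} A point $(v,t)\in E$ determines one move of each generation: take the interval $I$ containing $t$, and the move in $\mathcal M_I$ whose support contains $v$. Each of these moves is a child of the preceding one.

Let $(v,t)$ and $(v',t')$ be distinct points of $E$, and let $k$ be the last generation up to which their sequences of moves agree. Then $|v-v'|\leq2\sqrt N\,h_k$. If their moves of generation $k+1$ belong to different rounds, then $|t-t'|\geq\lambda^{-k-1}$. If they belong to the same round, then $|\pi v-\pi v'|\geq h_{k+1}\geq\lambda^{-k-1}$ by Lemma \ref{lem:colours}. As $\lambda^\beta=m$, in both cases
\[
|\langle v-v',\mathbf e\rangle|\leq2\sqrt N\,m\,\big|(\pi v,t)-(\pi v',t')\big|^\beta.
\]
Thus $E$ is the graph, in the direction $(\mathbf e,0)$, of a H\"older-$\beta$ function on a compact subset of the hyperplane $\mathbf e^\perp\times\R$. By Theorem \ref{thm:extension}, a similar copy of $E$ lies on the graph of a H\"older-$\beta$ function on $[0,1]^N$. This function is also H\"older-$\alpha$.

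\medskip
(2) \emph{Deforming the hyperplanes.} We define a map $g_t:\R^N\to\R^N$ for every $t\in\R$. Put $g_t=\Id$ for $t<0$ and $g_t=\Id+u_{[0,1]}$ for $t>1$. If $t$ lies in the gap of $I$ immediately to the left of a child $I'$, put $g_t=g_{I'}$. On the last gap of $I$, put $g_t=g_I+u_I$, which equals $g_{I'}$ for the last child $I'$. On both sides of the left endpoint of any interval $I$ we then have $g_t=g_I$, and on both sides of its right endpoint $g_t=g_I+u_I$. So $t\mapsto g_t$ is locally constant on $\R\setminus T$.

By Lemma \ref{lem:distortion}(c) and \eqref{eq:growth}, we have $|g_{I'}-g_I|\leq C2^{-k}$ whenever $I'$ is a child of an interval $I$ of generation $k$. Hence for $t\in T$ we can define $g_t$ as the uniform limit of $g_I$ along the intervals containing $t$. Moreover, $|g_t-g_I|\leq C2^{-k}$ for every $t$ in an interval $I$ of generation $k$. It follows that $g_t(v)$ is jointly continuous.

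By Lemma \ref{lem:distortion}(a), every $g_I^{-1}$ is $2$-Lipschitz. Hence $|g_t(v)-g_t(v')|\geq|v-v'|/2$ for every $t$. For $t\in T$ the map $g_t$ is also onto, since an accumulation point of the bounded sequence $g_I^{-1}(w)$, $t\in I$, is mapped to $w$. Thus $(v,t)\mapsto(g_t(v),t)$ is a continuous bijection of $\R^d$. It is at bounded distance from the identity, so it is proper, and hence a homeomorphism.

\medskip
(3) \emph{Pulling the hyperplanes apart.} For each interval $I$, put
\[
\rho_I^*=\frac{1}{\lambda-R}\Big(\lambda\rho_I-\sum_{I'\text{ child of }I}\rho_{I'}\Big).
\]
By \eqref{eq:room} and the choice of $\lambda$,
\begin{equation}\label{eq:rhostar}
\rho_I/2\leq\rho_I^*\leq2\rho_I.
\end{equation}
We define positive functions $\mu_k(w,t)$ recursively, starting from $\mu_0=1$. If $t$ lies in no interval of generation $k$, let $\mu_{k+1}(w,t)=\mu_k(w,t)$. If $t$ lies in the interval $I$ of generation $k$, let
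\[
\mu_{k+1}(w,t)=
\begin{cases}
\rho_{I'}(w),&\text{if $t$ lies in the child $I'$ of $I$},\\
\rho_I^*(w),&\text{if $t$ lies in a gap of $I$}.
\end{cases}
\]
On such an interval $\mu_k(w,t)=\rho_I(w)$, and by the definition of $\rho_I^*$,
\[
\int_I\mu_{k+1}(w,t)\,dt=\lambda^{-k}\rho_I(w)=\int_I\mu_k(w,t)\,dt.
\]
Put $H_k(w,t)=\int_0^t\mu_k(w,t')\,dt'$. Then $H_{k+1}-H_k$ vanishes unless $t$ lies in the interior of an interval $I$ of generation $k$. In that case it is the integral of $\mu_{k+1}-\mu_k$ from $\min I$ to $t$. By \eqref{eq:growth} and the gradient bound of Lemma \ref{lem:room},
\[
|H_{k+1}-H_k|\leq(C_1S/\lambda)^k,\qquad|\nabla_w(H_{k+1}-H_k)|\leq CS^{N-1}m^{k+1}\lambda^{-k}.
\]
Since $\lambda\geq2m$, the functions $H_k$ converge uniformly to a continuous function $H$, and
\begin{equation}\label{eq:slope}
|\nabla_wH_k|\leq CS^{N-1}m\qquad\text{for every }k.
\end{equation}
We have $H(w,t)=t$ for $t\notin[0,1]$. On the gaps of an interval $I$ of generation $k$ we have $H=H_{k+1}$, which has slope $\rho_I^*(w)>0$ in $t$. The gaps are dense in $[0,1]$ and $H(w,\cdot)$ is non-decreasing, so it is strictly increasing. Hence $(w,t)\mapsto(w,H(w,t))$ is a homeomorphism of $\R^d$, and so is
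\[
G(v,t)=\big(g_t(v),\,H(g_t(v),t)\big).
\]

\medskip
(4) \emph{The map $G$ is quasiconformal off $E$.} We first check that $G$ is Lipschitz near each point $(v_0,t_0)\notin E$. If $t_0\notin T$, then for $t$ near $t_0$ the map $g_t$ is a fixed diffeomorphism and $H=H_k$ for some $k$, so this is clear.

If $t_0\in T$, then there is an interval $I$, of generation $k$ say, such that $t_0$ is interior to $I$ and $v_0$ belongs to the open set $V=\R^N\setminus\supp\chi_I$. Every interval $J\subseteq I$ of the construction has $g_J=g_I$ and $\sigma_J=\sigma_I$ on $V$. Hence $\rho_J=\rho_I$, and then also $\rho_J^*=\rho_I$, on $g_I(V)$. Therefore
\[
G(v,t)=\big(g_I(v),\,H_k(g_I(v),t)\big)\qquad\text{on }V\times I,
\]
and $G$ is smooth near $(v_0,t_0)$.

It remains to bound the distortion almost everywhere. For $t<0$ and for $t>1$, the map $G$ is the product of a fixed bi-Lipschitz map and the identity. Almost every other $t$ is interior to a gap of some interval $I$. There $g_t=g_{I'}$ for a child $I'$ of $I$. With $w=g_{I'}(v)$ we have
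\[
DG(v,t)=
\begin{pmatrix}\Id&0\\ \nabla_wH(w,t)&1\end{pmatrix}
\begin{pmatrix}Dg_{I'}(v)&0\\0&\rho_I^*(w)\end{pmatrix}.
\]
By \eqref{eq:slope}, the first factor and its inverse are bounded in terms of $d$ and $S$. By Lemma \ref{lem:distortion}(a), the singular values of $Dg_{I'}(v)$ lie between $C^{-1}S^{1-N}\sigma_{I'}(v)$ and $2\sigma_{I'}(v)$. Since $\rho_{I'}(w)=\sigma_{I'}(v)$, Lemma \ref{lem:room} and \eqref{eq:rhostar} give
\[
C^{-1}S^{-1}\sigma_{I'}(v)\leq\rho_I^*(w)\leq C\sigma_{I'}(v).
\]
So the ratio of the largest and the smallest singular value of $DG(v,t)$ is bounded by a constant depending only on $d$ and $S$. Thus $G$ is quasiconformal on $\R^d\setminus E$.

\medskip
(5) \emph{The map $G$ is not quasiconformal on $\R^d$.} Otherwise $t\mapsto g_t(v)$ would be absolutely continuous on $[0,1]$ for almost every $v$. This function is locally constant off the null set $T$, so we would have $g_1=g_0$ almost everywhere. But $g_1-g_0=\chi_*e_0$, which is non-zero on a non-empty open set. Hence $E$ is not removable, and neither is the graph found in (1).
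\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
By Theorem \ref{thm:main}, there is an $M$-H\"older-$\alpha$ function $f_0$ on $[0,1]^N$ with non-removable graph, for some $M$. Given a $1$-H\"older-$\alpha$ function $f$ and a small $r>0$, put
\[
f^{(r)}(x)=(1-Mr^{1-\alpha})\,f(x\vee r)+r\,f_0\big((x\wedge r)/r\big),
\]
where the maximum and the minimum are taken in each coordinate. This function is $1$-H\"older-$\alpha$, and it tends to $f$ uniformly as $r\to0$. Its graph over $[0,r]^N$ is similar to the graph of $f_0$. This proves density.

Let $\mathcal U_j$ be the set of those $1$-H\"older-$\alpha$ functions $f$ for which there are a number $0<\delta<1/j$ and a smooth $\tilde f:\R^N\to\R$ with
\[
\max_{[0,1]^N}|f-\tilde f|<\delta,\qquad\delta^{1-1/d}\|\nabla\tilde f\|_\infty\leq1.
\]
This set is open. It is dense, because extending a $1$-H\"older-$\alpha$ function by Theorem \ref{thm:extension} and mollifying it gives a smooth $1$-H\"older-$\alpha$ function with bounded gradient, whose restriction belongs to $\mathcal U_j$. By Lemma \ref{lem:removable}, every function in $\bigcap_j\mathcal U_j$ has a removable graph.
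\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Our bound on the distortion of $G$ tends to infinity as $\alpha$ approaches $d/(2d-1)$. Also, our graphs are built together with the homeomorphism, rather than given in advance. This suggests two questions.

\begin{question}
Let $d\geq3$ and $K>1$. What is the exact H\"older exponent if one only considers homeomorphisms whose distortion off the graph is at most $K$?
\end{question}

\begin{question}
Let $d\geq3$. By Theorem \ref{thm:main}, the graph of a fractional Brownian field on $[0,1]^{d-1}$ is almost surely removable if its Hurst index exceeds $d/(2d-1)$. Is it almost surely non-removable for all indices below $d/(2d-1)$?
\end{question}

\end{document}
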